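# A one-schedule proof of the throughput–anonymity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkitasubramaniam, He and Tong bound the throughput cost of hiding routes from a timing eavesdropper by a distortion-rate function. We give a half-page proof of their theorem, with a stronger conclusion: in their model, one fixed schedule gives perfect anonymity at the full capacity of the network. The proof uses only counting and the inequality ⌊x⌋+⌊y⌋ ≤ ⌊x+y⌋. The schedule consists of synchronized bursts, and we show that the original theorem cannot be attained in general without both synchronization and bursts. In particular, the Poisson scheme in the original proof does not always attain it.

## 1. Previous results and what is new

The key result of *Anonymous Networking amidst Eavesdroppers* [1] is its Theorem 5, restated below as Theorem A. The proof in [1] is the only one I know. It makes a random set of relays "covert" and has three ingredients:

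1. An analysis of the packets lost at covert relays, using greedy matching [2] and a random walk between two barriers.
2. A claim that a certain set of path fragments is a sufficient statistic for the eavesdropper.
3. An argument that these fragments and the true routes determine the covert set.

Marano, Matta, He and Tong [3] extended the single-relay analysis to renewal traffic. Before [1], Radosavljevic and Hajek [4] proposed using a schedule independent of the traffic demand, and studied its throughput cost in a spread-spectrum broadcast model. Our proof uses their idea, together with batching as in Chaum's mixes [5]. Fixed schedules are mentioned in [1], but are set aside on practical grounds.

**The new proof** is all in Section 3. It constructs a fixed schedule whose throughput cost is exactly zero, for every network and every positive delay bound. This gives Theorem A with no added hypothesis and none of the three ingredients above. It also determines the optimal throughput at every anonymity level.

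Two supplements concern the particular strategy of [1]. The main proof uses neither.

- If the eavesdropper sees only the path fragments, that strategy's tradeoff is exactly the distortion-rate function. Section 4 proves this in a few lines, without ingredient 3.
- If the eavesdropper sees all transmission times, as the definition of anonymity specifies, requiring independent Poisson sources makes Theorem A false. Section 5 proves this, so ingredient 2 cannot be repaired.

Theorem numbers and comments on [1] refer to its arXiv version. I have not checked the journal text.

## 2. The model and the theorem

We follow Definitions 1, 2 and 4 of [1].

The network is a finite directed graph on a node set V. Each node v has a rate cap C_v > 0, and there is a per-hop delay bound Δ > 0. A *route* is a directed path, and its *transmitters* are all its nodes except the last. A *session* is a set of routes. The secret is a random session S with an arbitrary known distribution.

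A *schedule* Y gives each node v a strictly increasing sequence Y_v of transmission times, called *epochs*. The *rate* of a sequence y₁ < y₂ < … is

$$\lim_{m\to\infty}\frac{m}{y_m}=\lim_{t\to\infty}\frac{\#\{m:y_m\le t\}}{t},$$

and the empty sequence has rate 0. The schedule is *valid* if each Y_v has a rate, and that rate is at most C_v.

A *relaying strategy* sends a sequence of packets along each route, subject to three rules:

- Each packet uses one epoch of each transmitter on its route, and the packets of a route stay in order.
- The delay between a packet's successive epochs lies in [0, Δ].
- No epoch carries two packets.

Unused epochs carry dummy packets. The rate of a route is the rate of the source epochs of its delivered packets. In [1] the third rule is written only for routes sharing a link. Our stricter rule can only strengthen an achievability result.

A sum-rate R is *achievable with anonymity α* ∈ [0,1] if there are a conditional law of valid schedules Y given S, and relaying strategies for them, such that the expected sum of the route rates is at least R and

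$$H(S\mid Y)\ge \alpha H(S).$$

Since no epoch carries two packets, the route rates in a session s always satisfy

$$\lambda_P\ge0,\qquad \sum_{P\in s:\ v\text{ transmits on }P}\lambda_P\le C_v\quad\text{for all }v. \tag{1}$$

Let Λ(s) be the maximum of Σ_P λ_P subject to (1).

### The distortion function

In the strategy of [1], the sources and a set B of *covert* relays use independent Poisson schedules. A covert relay matches packets greedily to its epochs and drops those that miss the deadline. The other relays are *visible* and forward at once.

Let Λᵛ(s) be the maximum sum-rate when all relays are visible, and put R(0) = E Λᵛ(S). Let Λᶜ(s,B) be the sum-rate delivered when the covert set is B. Delivered rates satisfy (1), so

$$\Lambda^c(s,B)\le\Lambda(s). \tag{2}$$

This is also clear from the formula for Λᶜ in [1], which multiplies the entries of a vector satisfying (1) by survival fractions in [0,1].

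Let T(s,B) be the set of fragments obtained by deleting the last node of each route and cutting what remains just before each covert relay. Define

$$d(s,\hat s)=\min\{\Lambda^v(s)-\Lambda^c(s,B):\ T(s,B)=\hat s\},$$

$$D(r)=\min_{q(\hat s\mid s):\ I(S;\hat S)\le r}\mathbb E\,d(S,\hat S),$$

where min ∅ = ∞. The definition of d in [1] has no minimum and relies on the uniqueness of B. The two definitions agree whenever theirs is unambiguous.

**Theorem A** ([1, Theorem 5]). *A sum-rate R is achievable with anonymity α if*

$$R\le R(0)-D\big((1-\alpha)H(S)\big).$$

## 3. The proof

**Theorem 1.** *There is a deterministic valid schedule, depending only on V, the caps and Δ, that carries every rate vector satisfying (1) in every session, without dropping a packet.*

*Proof.* Put h = |V| and δ = min(1, Δ/2).

**Schedule.** Cut time into consecutive frames of lengths 1², 2², 3², …. Frame n begins with n consecutive slots of length δ. In each of these slots, node v transmits at ⌊nC_v⌋ equally spaced interior points. It is silent for the rest of the frame.

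**Relaying.** Fix a session and a vector λ satisfying (1). In each of the first max(n−h, 0) slots of frame n, the source of route P sends ⌊nλ_P⌋ new packets. A relay forwards the packets received in one slot during the next slot, in order of arrival. All other epochs carry dummies, which are discarded on receipt.

A route has at most h transmitters, so every packet reaches its destination within the slots of its frame. Each hop delay lies between 0 and 2δ ≤ Δ. In any slot, v has enough epochs to give each packet its own, because its load is at most

$$\sum_{P:\ v\text{ transmits on }P}\lfloor n\lambda_P\rfloor\ \le\ \lfloor nC_v\rfloor$$

by (1).

**Rates.** Frame n has length n². It contains C_v n² + O(n) epochs of v and λ_P n² + O(n) packets of P. Hence, up to a time t in frame N, there are C_v t + O(N²) epochs of v and λ_P t + O(N²) packets of P. Since t ∼ N³/3, the rates are exactly C_v and λ_P. ∎

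**Corollary 2.** *For every α ∈ [0,1], a sum-rate R is achievable with anonymity α if and only if R ≤ E Λ(S). In particular, Theorem A holds.*

*Proof.* Necessity follows from (1). For sufficiency, use the schedule of Theorem 1 with an optimal λ in each session. The schedule is constant, so H(S|Y) = H(S).

If D is infinite, Theorem A asserts nothing. Otherwise take Ŝ attaining D and B attaining d(S,Ŝ). By (2),

$$R(0)-D=\mathbb E\,\Lambda^c(S,B)\le \mathbb E\,\Lambda(S).\qquad∎$$

This completes the proof of the main theorem.

**Remark.** The frames grow only to reach the endpoint exactly. Repeating frame n forever gives a periodic schedule with bounded bursts, perfect anonymity and a throughput loss of O(1/n). Both versions use a common clock and the fact that [1] caps only long-run rates. These features may be costly in practice, but Section 5 shows that Theorem A itself requires coordination and bursts.

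## 4. The exact tradeoff when only fragments are observed

Suppose we keep the Poisson strategy of [1], and assume that the eavesdropper observes only T(S,B). The best sum-rate of that strategy is then

$$F(\alpha)=\max\big\{\mathbb E\,\Lambda^c(S,B):\ H(S\mid T(S,B))\ge\alpha H(S)\big\},$$

where the maximum is over conditional laws of B given S, and max ∅ = −∞.

**Proposition 3.** *F(α) = R(0) − D((1−α)H(S)).*

*Proof.* The constraints H(S|Ŝ) ≥ αH(S) and I(S;Ŝ) ≤ (1−α)H(S) are the same.

Given a feasible B, put Ŝ = T(S,B). Then D ≤ E d(S,Ŝ) ≤ R(0) − E Λᶜ(S,B).

Conversely, given a feasible Ŝ of finite expected distortion, choose B attaining d(S,Ŝ). Then T(S,B) = Ŝ, so B is feasible, and E Λᶜ(S,B) = R(0) − E d(S,Ŝ). ∎

## 5. Why the schedule had to change

Let k be a multiple of 10, and let Δ = 9/k. Take sources A₁,…,A_k, a hub M, exit relays N₁,…,N_k and destinations N′₁,…,N′_k. The hub has cap k, and every other node has cap 1. The session is given by a uniformly random permutation π, with routes

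$$(A_i,\ M,\ N_{\pi(i)},\ N'_{\pi(i)}),\qquad 1\le i\le k.$$

Here R(0) = k. For B = {M}, the fragments are all the (A_i) and all the (M,N_j), whatever π is. The hub matches one Poisson stream of rate k to another, so it loses the fraction 1/(1+kΔ) = 1/10, as proved in the Appendix. Thus D(0) ≤ k/10, and **Theorem A promises sum-rate 0.9k with perfect anonymity**.

**Proposition 4.** *Consider any scheme on this network with anonymity 1 and expected sum-rate R.*

*(a) Suppose that, given the session, the source schedules are independent, and each has at most ℓ epochs in expectation in every interval of length ℓ. Then R ≤ k/10 + 360.*

*(b) Suppose that the hub never has more than p epochs in an interval of length 2Δ. Then R ≤ k/10 + 50p.*

Part (a) covers independent Poisson sources, whatever the relays do. For k = 1000 it allows sum-rate at most 460, against the promised 900. Part (b) shows that reaching 0.9k requires p ≥ 0.016k, although the hub averages at most 18 epochs in such an interval.

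The argument counts the senders who could have produced a given output in time. Das, Meiser, Mohammadi and Kate [6] use similar reasoning in a different model.

*Proof.* Put m = k/10. Call a source epoch x *crowded* if at least m other sources have an epoch within distance 2Δ of x. Call a packet crowded if its source epoch is.

Let J(y) be the set of i such that A_i has an uncrowded epoch in [y−2Δ, y]. Any two such epochs are within 2Δ of each other, so |J(y)| ≤ m. An epoch y of N_j can carry an uncrowded packet only if π⁻¹(j) ∈ J(y). The set J(y) is determined by Y, and anonymity 1 means that π is independent of Y. Given Y, this event therefore has probability at most m/k = 1/10.

Let G_t count the packets sent by the exits up to time t, and let X_t count the exits' epochs up to time t. If K_t is a function of Y that bounds the number of crowded packets counted in G_t, then

$$\mathbb E[G_t\mid Y]\le X_t/10+K_t.$$

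Delays are bounded, so G_t/t converges to the sum of the route rates. Also lim X_t/t ≤ k. The conditional form of Fatou's lemma gives

$$R\le k/10+\mathbb E\liminf_{t\to\infty}K_t/t. \tag{3}$$

(a) Let K_t be the number of crowded source epochs in [0,t]. Condition on the session and on one source's schedule. For each epoch of that source, the expected number of other sources transmitting within 2Δ of it is at most 4Δk = 36. By Markov's inequality, it is crowded with probability at most 36/m. Hence E K_t ≤ kt·36/m = 360t. Apply Fatou's lemma in (3).

(b) Cut time into cells of length Δ, and mark those containing a crowded epoch. A marked cell, together with the two cells on each side, contains at least m source epochs. Each source epoch is counted in at most five such groups. So the number of marked cells meeting [0,t] is at most 5(kt+o(t))/m = 50t+o(t).

The delivered packets that start in one cell all leave the hub within an interval of length 2Δ, so there are at most p of them. Take K_t in (3) to be p times the number of marked cells meeting [0,t]. ∎

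This locates the gap in [1]. The proof of its Theorem 4, on which its Theorem 5 relies, treats S → T(S,B) → Y as a Markov chain. But a visible relay downstream of a covert one transmits at times correlated with the source that feeds it. The schedules can therefore reveal more than the fragments do.

## Appendix. The Poisson loss formula

Section 5 uses the equal-rate case of [1, Theorem 1]. To be self-contained, we prove that theorem in full. The relay is a queue with deterministic impatience, a model going back to Barrer [7]. We use a standard Lindley-type recursion and the usual exchange argument for greedy matching (cf. [2]).

**Lemma 5.** *Let the arrivals x₁ < x₂ < … and the relay's epochs be independent Poisson processes of rates a and b. Give each arrival x_i in turn the earliest unused epoch in [x_i, x_i+Δ], and drop it if there is none. Almost surely the fraction dropped is*

$$\varepsilon=\frac{e^{(a-b)\Delta}}{1+a\int_0^\Delta e^{(a-b)u}\,du}=\begin{cases}\dfrac{b-a}{be^{(b-a)\Delta}-a},&a\ne b,\\[2ex] \dfrac1{1+a\Delta},&a=b.\end{cases}$$

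*No relaying strategy has rate greater than a(1−ε).*

*Proof.* Let t_i be the time at which packet i is sent, or x_i+Δ if it is dropped. Put t₀ = x₀ = 0. Packet i takes the first epoch after max(t_{i−1}, x_i), provided that epoch meets its deadline. By the strong Markov property, the wait E_i for that epoch is exponential of rate b, independent of the arrivals and of t₁,…,t_{i−1}. Hence W_i = t_i − x_i is a Markov chain, updated in two steps:

$$U_i=\max\big(W_{i-1}-(x_i-x_{i-1}),\,0\big),\qquad W_i=\min(U_i+E_i,\ \Delta).$$

Up to a null event, packet i is dropped exactly when W_i = Δ.

Put c = a−b and define two measures on [0,Δ]:

- μ has density ae^{cu} and an atom of mass 1 at 0.
- ν has density be^{cw} and an atom of mass e^{cΔ} at Δ.

Direct integration gives

$$\int_{[0,w]}e^{bu}\,d\mu(u)=e^{aw},\qquad \int_{[u,\Delta]}e^{-aw}\,d\nu(w)=e^{-bu}.$$

By the first identity, the step U → W turns μ into density be^{−bw}e^{aw} and an atom e^{−bΔ}e^{aΔ} at Δ, which is ν. By the second, the step W → U turns ν into density ae^{au}e^{−bu} and an atom 1 at 0, which is μ. So μ and ν have the same total mass, and the normalization of ν is a stationary law for W. It gives the state Δ probability ε.

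From every state, W moves to Δ with probability at least e^{−bΔ}. Its visits to Δ therefore form a delayed renewal process. Their frequency converges almost surely to a constant independent of the initial state. Taking expectations in the stationary chain shows that this constant is ε.

For optimality, take any matching of the first n arrivals that agrees with the greedy one before packet i. If greedy drops i, all epochs in its window are taken, so this matching drops i too. Otherwise, reassign i to its greedy epoch y. If a later packet j held y, give j the former epoch y′ of i, if there was one. This is allowed because

$$x_j\le y<y'\le x_i+\Delta\le x_j+\Delta.$$

The matching does not shrink, and now agrees with greedy through i. By induction, greedy matches the largest possible number of the first n arrivals, for every n. ∎
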